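\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bE{\mathbb{E}}
\def\bN{\mathbb{N}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf{1}}

\title[Compressed sensing for inverse problems without chaining]{Compressed sensing for inverse problems and the sparse Radon transform without chaining}
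\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alberti, Felisi, Santacesaria and Trapasso proved that a sparse solution of a linear inverse problem can be stably recovered from a number of random Hilbert-valued samples that is nearly linear in the sparsity. We give a self-contained proof of their general theorem in about two pages. Its probabilistic tools are Markov's inequality and a union bound. We compare the true and the empirical measure of superlevel sets, one level at a time, and integrate over the levels. The argument also removes a logarithm and a squared condition number from their sample complexity.

As an application, we recover the bound $m\gtrsim s$, up to logarithmic factors, on the number of Radon projections that suffice to reconstruct an image with $s$ nonzero wavelet coefficients.
\end{abstract}

\maketitle
\tableofcontents

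\section{Introduction}

\subsection{State of the art}

Compressed sensing (CS) explains when a sparse vector can be computed from few linear measurements \cite{CT,FR}. Its classical results concern scalar samples of an isometry. Inverse problems (IP) often fall outside this model. In tomography, for instance, the forward map is compact and a single measurement is a whole function.

Alberti, Felisi, Santacesaria and Trapasso \cite{AFST} extended the theory to such problems. Their main result, \cite[Theorem 3.5]{AFST}, rests on a generalized restricted isometry property (RIP). They prove this property by symmetrization, Dudley's inequality, covering number estimates and Talagrand's concentration inequality. A block decomposition then gives a null space property, which in turn gives the error bounds.

For scalar measurements there are more elementary proofs of the RIP, notably those of Haviv and Regev \cite{HR} and of Burstein, Iosevich and Krause \cite{BIK}. Both build an approximation of the signal across all amplitude levels and count its possible descriptions.

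\subsection{Main contributions}

\subsubsection{Summary}
We prove \cite[Theorem 3.5]{AFST} without any construction that links different levels. Recovery only requires a lower bound for the sampled norm, and a constant factor may be lost in this bound. It is therefore enough to compare distribution functions, and this can be done separately at each level.

\subsubsection{Sample complexity of sparse ill-posed IP}
Let $B$ be the coherence of the measurements and let $G$ be the square root of the Gram matrix of the forward map on $M$ dictionary elements. The precise definitions are in Sections~\ref{sec-setup} and~\ref{sec-main}. For a signal $x^\dagger$ in the span of these elements, Theorem~\ref{thm-main} takes the following form.

\begin{theorem*}
Let $\tau=\max\{2,B^2\|G^{-1}\|^2s\}$. With probability exceeding $1-\gamma$, the solution $\widehat x$ of $\ell^1$ minimization from
\[
m\ge C_0\tau\max\{\log^2\tau\log M,\log(1/\gamma)\}
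\]
samples with noise level $\beta$ satisfies
\[
\|x^\dagger-\widehat x\|_2\le\frac{\sigma_s(x^\dagger)_1}{\sqrt s}+25c_\nu^{-1/2}\|G^{-1}\|\beta .
\]
\end{theorem*}

The idea is as follows. Let $f$ be a convex combination of $O(M)$ fixed functions bounded by $1$. To tell whether $\|f(t)\|^2$ is well above or well below $v$, it suffices to average about $1/v$ of these functions, chosen at random, and to take a majority over a few repetitions. Such a test is described by about $(\log M)/v$ bits. A union bound over all tests gives, up to logarithms and lower order terms,
\[
\nu\big(\|f\|^2>144v\big)\lesssim\nu_m\big(\|f\|^2>8v\big)+\frac{\log M}{mv},
\]
where $\nu$ is the sampling distribution and $\nu_m$ the empirical one. Integration in $v$ yields the required lower bound (Theorem~\ref{thm-lower}).

\subsubsection{The sparse Radon transform}
A diagonal rescaling gives a multiscale version of the theorem, which applies to parallel-beam and fan-beam tomography. An image with $s$ nonzero wavelet coefficients, all at scales $j\le j_0$, is stably recovered from
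\[
m\gtrsim s\max\{j_0\log^2s,\log(1/\gamma)\}
\]
random angles (Theorem~\ref{thm-radon}). This is the Radon theorem stated in the introduction of \cite{AFST}, with $\log^2s$ in place of $\log^3s$.

\subsection{Related research}

The ingredients of our proof are known. The contribution lies in their combination, which we have not seen applied to this problem.

The closest work in CS is \cite{HR}, which builds on Bourgain \cite{Bo}. We take from it the principle that larger values can be resolved with fewer terms in Maurey's empirical method \cite{Pi}, and that a small set of exceptional points can be tolerated. In \cite{HR}, one approximant is selected for each level, the domain is cut into bands determined by tuples of approximants, and the pieces are reassembled into an approximation of $|f|^2$. These three steps are absent here. Brugiapaglia, Dirksen, Jung and Rauhut \cite{BDJR} treated bounded Riesz systems by generic chaining. Starting from their estimates, Adcock, Brugiapaglia and Gupta \cite[Theorem 2.5]{ABG} obtained our sample complexity in the scalar unweighted case.

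For flat unitary matrices, \cite{BIK} saves one more logarithm and matches the lower bound of \cite{BLLMR}. That proof runs an exponential-weights predictor through the levels, controls its mistakes by relative entropy, and counts the records of mistakes on a double sample. Its authors remark that a lighter version gives a factor $\log^2M$. This would not imply the bound of \cite{AFST} when $M$ is very large compared with $s$.

The first two steps in the proof of Theorem~\ref{thm-lower} adapt the margin argument for voting classifiers of Schapire, Freund, Bartlett and Lee \cite{SFBL} and Breiman \cite{Br}. The majority vote is the usual device behind the median of means \cite{NY}. Koltchinskii and Mendelson \cite{KM} bounded quadratic forms from below through empirical distribution functions, under moment or small-ball assumptions; see also \cite{LM}. For real-valued functions, an inequality of the same shape as Theorem~\ref{thm-lower}, with a factor $\log^3m$, follows from \cite{SST}, where Dudley's integral and local Rademacher complexities are used. Finally, the passage from a lower bound to error estimates is the standard cone argument \cite{KT,BRT}.

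\subsection{Discussion and open questions}

\begin{itemize}
\item Our lower bound loses a constant factor. It does not reprove the two-sided RIP of \cite[Theorem 5.7]{AFST}, which recovery does not need.
\item We do not address whether the logarithm saved in \cite{BIK} can also be saved for Hilbert-valued measurements.
\item The general theorem is obtained with its full truncation term. In the scale-weighted variants \cite[Theorems 3.11 and 4.5]{AFST}, our truncation term carries an extra factor, which is at most $\gamma^{-1/2}$. Remark~\ref{rem-theta} shows that it cannot be replaced by a constant.
\end{itemize}

\subsection{Structure of the paper}
Section~\ref{sec-setup} fixes the model. The abstract results are stated in Section~\ref{sec-main} and the application to tomography in Section~\ref{sec-radon}. Section~\ref{sec-proofs} contains the proofs. The main theorem is proved in Sections~\ref{sec-prelim}--\ref{sec-proof-main}, which use no result from the literature.

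\section{Setup}\label{sec-setup}

We work in the framework of \cite{AFST} and keep its notation.

\subsection{Weighted setup and notation}
Let $\Gamma$ be an at most countable set with weights $\omega_i\ge1$. For $S\subseteq\Gamma$, the vector $x_S=P_Sx$ agrees with $x$ on $S$ and vanishes elsewhere. We write $P_S^\perp=I-P_S$, and we regard $\ell^2(S)$ as a subspace of $\ell^2(\Gamma)$, with inclusion $\iota_S$. Set
\[
\|x\|_{1,\omega}=\sum_i\omega_i|x_i|,\qquad
\omega(S)=\sum_{i\in S}\omega_i^2,\qquad
\sigma_s(x)_{1,\omega}=\inf_{\omega(S)\le s}\|x_{S^c}\|_{1,\omega}.
\]
The subscript $\omega$ is dropped when $\omega\equiv1$, and $\bN=\{1,2,\dots\}$.

\subsection{Dictionaries, measurements and the minimization problem}\label{sec-setting}

\subsubsection*{Dictionary}
Let $\cH_1$ and $\cH_2$ be separable complex Hilbert spaces. We fix an orthonormal basis $(\phi_i)_{i\in\Gamma}$ of $\cH_1$ and put $\Phi u=(\langle u,\phi_i\rangle)_{i\in\Gamma}$.

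\subsubsection*{Measurement operators and forward map}
On a measure space $(\cD,\mu)$ we are given a probability measure $\mathrm{d}\nu=f_\nu\diff\mu$ and linear maps $F_t\colon\cH_1\to\cH_2$, $t\in\cD$. We assume that $(Fu)(t)=F_tu$ defines an operator $F\colon\cH_1\to L^2_\mu(\cD;\cH_2)$, and that $F$ and all the $F_t$ have norm at most $C_F$.

\subsubsection*{Truncation error}
The reconstruction uses a finite set $\Lambda\subseteq\Gamma$, and the unknown $x^\dagger\in\ell^2(\Gamma)$ satisfies $\|P_\Lambda^\perp x^\dagger\|_2\le r$. Define
\[
M=\max\{2,|\Lambda|\},\qquad
G=\sqrt{P_\Lambda\Phi F^*F\Phi^*\iota_\Lambda},\qquad
c_F=\|F\Phi^*\iota_{\Gamma\setminus\Lambda}\|.
\]
Thus $\|Gh\|_2=\|F\Phi^*h\|$ for $h\in\ell^2(\Lambda)$.

\subsubsection*{Noise}
We draw $t_1,\dots,t_m$ independently from $\nu$ and observe $y_k=F_{t_k}\Phi^*x^\dagger+\varepsilon_k$, where $\|\varepsilon_k\|\le\beta$. In $\cH_2^m$ we set
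\[
Ax=m^{-1/2}(F_{t_k}\Phi^*x)_{k=1}^m,\qquad y=m^{-1/2}(y_k)_{k=1}^m,
\]
so that $\|Ax^\dagger-y\|\le\beta$.

\subsubsection*{Minimization problem}
Given a tolerance $\eta\ge0$, we solve
\begin{equation}\label{eq-min}
\min_{x\in\ell^2(\Lambda)}\|x\|_{1,\omega}\quad:\quad\|Ax-y\|\le\eta.
\end{equation}

\section{A general result on sample complexity}\label{sec-main}

\subsection{Main result}
The two hypotheses are those of \cite{AFST}.

\begin{assumption}\label{ass-coh}
There is $B\ge1$ such that $\|F_t\phi_i\|\le B\sqrt{f_\nu(t)}\,\omega_i$ for all $t\in\cD$ and $i\in\Gamma$.
\end{assumption}

\begin{assumption}\label{ass-dens}
There is $c_\nu>0$ such that $c_\nu\le f_\nu\le1$.
\end{assumption}

\begin{theorem}\label{thm-main}
There is an absolute constant $C_0$ with the following property. In the setting of Section~\ref{sec-setting}, suppose that Assumptions~\ref{ass-coh} and~\ref{ass-dens} hold and that $G$ is invertible. Let $s\ge1$, $\gamma\in(0,1)$ and $\tau\ge\max\{2,B^2\|G^{-1}\|^2s\}$. Set
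\[
C_3=c_\nu^{-1/2}\max\{\sqrt2,C_F\}\big(c_F\|G^{-1}\|+1\big),\qquad
\eta=\beta+C_3\|G^{-1}\|^{-1}r.
\]
If
\begin{equation}\label{eq-m}
m\ge C_0\tau\max\{\log^2\tau\log M,\log(1/\gamma)\},
\end{equation}
then, with probability exceeding $1-\gamma$, problem \eqref{eq-min} has a solution, and every solution $\widehat x$ satisfies
\begin{align*}
\|x^\dagger-\widehat x\|_{1,\omega}&\le4\sigma_s(P_\Lambda x^\dagger)_{1,\omega}+48\sqrt s\,c_\nu^{-1/2}\big(\|G^{-1}\|\beta+C_3r\big)+\|P_\Lambda^\perp x^\dagger\|_{1,\omega},\\
\|x^\dagger-\widehat x\|_2&\le\frac{\sigma_s(P_\Lambda x^\dagger)_{1,\omega}}{\sqrt s}+25c_\nu^{-1/2}\big(\|G^{-1}\|\beta+C_3r\big).
\end{align*}
\end{theorem}

Since $\|G\|\|G^{-1}\|\ge1$, we may take $\tau=B^2\|G^{-1}\|^4\|G\|^2s$. This gives \cite[Theorem 3.5]{AFST}, which has $\log^3\tau$ in \eqref{eq-m} and also assumes $s\ge\|\omega\|_\infty^2/4$. If $r=0$, the proof gives one event that works for all signals.

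\begin{remark}
The normalization $\tau,M\ge2$ keeps the logarithms away from zero. It is left implicit in \cite[Theorem 3.5]{AFST}, and some such convention is necessary. Indeed, for point evaluations of the Walsh basis of $\{\pm1\}^d$, the choice $s=1$ would give $\tau=1$ and a bound on $m$ independent of $d$. But if $m<d$, some nonconstant Walsh function equals $1$ at every sample.
\end{remark}

\subsection{Quasi-diagonalization}
Suppose now that $\Gamma$ consists of pairs $(j,n)$, where $j\ge0$ is a scale, and that $\Lambda=\{(j,n)\in\Gamma:j\le j_0\}$. As in \cite{AFST}, we assume that for some $b\ge0$ and $0<c\le1\le C$,
\begin{equation}\label{eq-qd}
c\|W^{-1}x\|_2^2\le\|F\Phi^*x\|^2\le C\|W^{-1}x\|_2^2,\qquad x\in\ell^2(\Gamma),
\end{equation}
where $W=\diag(2^{bj})_{(j,n)\in\Gamma}$. We also assume that for some $B\ge1$ and $1\le d_{j,n}\le2^{bj}$,
\begin{equation}\label{eq-coh}
\|F_t\phi_{j,n}\|\le B\sqrt{f_\nu(t)}\,\omega_{j,n}/d_{j,n},\qquad t\in\cD,\ (j,n)\in\Gamma.
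\end{equation}
The truncation error will be multiplied by
\begin{equation}\label{eq-theta}
\Theta=\max\Big\{1,\ \min\big\{\gamma^{-1/2},\,2^{bj_0}\sqrt{\log(3/\gamma)/m}\big\}\Big\}.
\end{equation}

\begin{theorem}\label{thm-multi}
Suppose that \eqref{eq-qd}, \eqref{eq-coh} and Assumption~\ref{ass-dens} hold. There are constants $C_0,C_1,C_2$, depending only on $c$, $C$ and $C_F$, with the following property. Let $s\ge1$, $\gamma\in(0,1)$, $\zeta\in[0,1]$, and let $m$ satisfy \eqref{eq-m} with
\[
\tau\ge\max\Big\{2,\ B^2\max_{(j,n)\in\Lambda}\big(d_{j,n}^{-2}2^{2bj}\big)\,2^{2(1-\zeta)bj_0}s\Big\}.
\]
Let $\eta\ge\beta+C_1\Theta2^{-bj_0}r$. With probability exceeding $1-\gamma$, the problem
\begin{equation}\label{eq-min-W}
\min_{x\in\ell^2(\Lambda)}\|W^{-\zeta}x\|_{1,\omega}\quad:\quad\|Ax-y\|\le\eta
\end{equation}
has a solution, and for every solution $\widehat x$ both $\|W^{-\zeta}(x^\dagger-\widehat x)\|_2$ and $2^{-\zeta bj_0}\|x^\dagger-\widehat x\|_2$ are at most
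\[
\frac{\sigma_s(P_\Lambda W^{-\zeta}x^\dagger)_{1,\omega}}{\sqrt s}+C_2c_\nu^{-1/2}2^{(1-\zeta)bj_0}\eta.
\]
\end{theorem}

If $\zeta=0$, then $\tau\ge2^{2bj_0}$ and \eqref{eq-m} forces $\Theta=1$. If $r=0$, then $\Theta$ plays no role. In both cases we obtain \cite[Theorem 3.11]{AFST}. In the remaining cases we obtain it with $\Theta r$ in place of $r$.

\section{The sparse Radon transform}\label{sec-radon}

\subsubsection*{Compactly supported wavelets}
Let $\cB_R$ be the disc of radius $R$ centered at the origin. Take a separable orthonormal wavelet basis $(\phi_{j,n})$ of $L^2(\bR^2)$, with compactly supported $C^2$ generators and with the scaling functions at level $j=0$. Let $\Gamma$ index the elements whose support meets $\cB_1$, and let $\cH_1$ be their closed span. Choose $R<\rho$ such that all these supports lie in $\cB_R$.

\subsubsection*{The Radon and the fan beam transform}
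Write $e_\theta=(\cos\theta,\sin\theta)$. The measurement $F_\theta u$ is either the Radon projection
\[
\cR_\theta u(p)=\int_\bR u(pe_\theta+te_{\theta+\pi/2})\diff t,\qquad p\in\bR,
\]
or the fan beam projection
\[
\alpha\mapsto\int_\bR u(\rho e_\theta+te_{\theta+\alpha})\diff t,\qquad|\alpha|<\pi/2.
\]
In each case $\cH_2$ is the corresponding $L^2$ space. We let $\mu=\nu$ be the uniform probability measure on $[0,2\pi)$, and we take $\omega\equiv1$ and $b=1/2$.

\subsubsection*{Main result}
The constants below depend only on the wavelets and, for the fan beam transform, on $R$ and $\rho$.

\begin{theorem}\label{thm-radon}
Let $j_0\ge1$, $s\ge2$, $\gamma\in(0,1)$, $\zeta\in[0,1]$ and $\tau=2^{(1-\zeta)j_0}s$. Let $u^\dagger\in L^2(\cB_1)$ satisfy $\|P_\Lambda^\perp\Phi u^\dagger\|_2\le r$, and suppose that
\[
m\ge C_0\tau\max\{j_0\log^2\tau,\log(1/\gamma)\}.
\]
With probability exceeding $1-\gamma$, problem \eqref{eq-min-W} with $\eta=\beta+C_1\Theta2^{-j_0/2}r$ has a solution, and for every solution $\widehat x$ the image $\widehat u=\Phi^*\widehat x$ satisfies
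\begin{equation}\label{eq-radon}
\|u^\dagger-\widehat u\|_{L^2}\le2^{\zeta j_0/2}\frac{\sigma_s(P_\Lambda W^{-\zeta}\Phi u^\dagger)_1}{\sqrt s}+C_2\big(2^{j_0/2}\beta+\Theta r\big).
\end{equation}
If $\zeta=1$, then also $\|Fu^\dagger-F\widehat u\|\le C_2\big(s^{-1/2}\sigma_s(P_\Lambda W^{-1}\Phi u^\dagger)_1+\eta\big)$.
\end{theorem}

The case $\zeta=0$ gives \cite[Theorem 4.4]{AFST}. The case $\zeta=1$ gives \cite[Theorem 4.5]{AFST} with $\Theta r$ in place of $r$.

\section{Proofs of the main results}\label{sec-proofs}

\subsection{A preliminary result}\label{sec-prelim}
We need the following form of Chernoff's bound.

\begin{lemma}\label{lem-chernoff}
Let $\overline Y$ be the average of $m$ i.i.d.\ random variables with values in $[0,1]$ and mean $p$. For $u>0$, each of the inequalities
\[
p\le2\overline Y+2u/m,\qquad\overline Y\le2p+u/m
\]
fails with probability at most $e^{-u}$.
\end{lemma}

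\begin{proof}
On $[0,1]$ we have $e^{-z}\le1-z/2$ and $e^z\le1+2z$. By independence, $e^{m(p/2-\overline Y)}$ and $e^{m(\overline Y-2p)}$ have expectation at most $1$. Apply Markov's inequality.
\end{proof}

\subsection{A lower bound via level sets}
Let $\nu_m=\frac1m\sum_{k=1}^m\delta_{t_k}$ be the empirical measure of the sample.

\begin{theorem}[\textbf{Sampling $\Rightarrow$ lower bound}]\label{thm-lower}
Let $\cA$ be a finite set of measurable functions from $\cD$ to the closed unit ball of $\cH_2$. Let $q\in\bN$ and $\gamma\in(0,1)$. With probability at least $1-\gamma$, every $f\in\conv\cA$ satisfies
\[
\int\|f\|^2\diff\nu\le36\int\|f\|^2\diff\nu_m+576\Big(2^{-q}+\frac{q^2\log(2|\cA|)+\log(1/\gamma)}{m}\Big).
\]
\end{theorem}

\begin{proof}
Write $L=\log(2|\cA|)$.

\emph{Step 1: a union bound.}
For $n\in\bN$ and an array $w=(a_{il})\in\cA^{q\times n}$, define
\[
E_w=\Big\{t\in\cD:\ \Big\|\frac1n\sum_{l=1}^na_{il}(t)\Big\|>\frac8{\sqrt n}\ \text{ for more than half of the rows }i\Big\}.
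\]
By Lemma~\ref{lem-chernoff}, the inequality
\begin{equation}\label{eq-union}
\nu(E_w)\le2\nu_m(E_w)+\frac2m\big(qnL+\log(1/\gamma)\big)
\end{equation}
fails with probability at most $\gamma(2|\cA|)^{-qn}$. These bounds add up to $\gamma\sum_{n\ge1}2^{-qn}\le\gamma$. From now on we fix a sample for which \eqref{eq-union} holds for all $n$ and $w$.

\emph{Step 2: one level.}
Let $f=\sum_{a\in\cA}\lambda_aa$ be a convex combination and let $n\in\bN$. Draw the entries of $w\in\cA^{q\times n}$ independently with law $(\lambda_a)$. Fix $t\in\cD$, and call a row \emph{bad} if its average at $t$ is at distance more than $4/\sqrt n$ from $f(t)$.

The vectors $a_{il}(t)-f(t)$ are independent and centered, with second moment at most $1$. The mean square of this distance is therefore at most $1/n$, and a row is bad with probability at most $1/16$. Since there are $2^q$ sets of rows, the probability that at least half of the rows are bad is at most $2^q16^{-q/2}=2^{-q}$.

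Suppose that fewer than half of the rows are bad. By the triangle inequality, $\|f(t)\|>12/\sqrt n$ then implies $t\in E_w$, and $\|f(t)\|\le4/\sqrt n$ implies $t\notin E_w$. Hence, for every $t$,
\[
\one_{\{\|f(t)\|^2>144/n\}}-2^{-q}\le\bP_w(t\in E_w)\le\one_{\{\|f(t)\|^2>16/n\}}+2^{-q}.
\]
Averaging \eqref{eq-union} over $w$, we obtain
\begin{equation}\label{eq-level}
\nu\Big(\|f\|^2>\frac{144}n\Big)\le2\nu_m\Big(\|f\|^2>\frac{16}n\Big)+3\cdot2^{-q}+\frac2m\big(qnL+\log(1/\gamma)\big).
\end{equation}

\emph{Step 3: integration.}
Given $v\in(0,1]$, take $n=\lceil1/v\rceil$. Then $1/v\le n\le2/v$, and \eqref{eq-level} gives
\[
\nu\big(\|f\|^2>144v\big)\le2\nu_m\big(\|f\|^2>8v\big)+3\cdot2^{-q}+\frac{4qL}{mv}+\frac{2\log(1/\gamma)}m.
\]
We integrate this over $[2^{-q},1]$, and on $[0,2^{-q}]$ we bound the left-hand side by $1$. Since $\|f\|\le1$ and $\int_{2^{-q}}^1v^{-1}\diff v\le q$, the result is
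\[
\frac1{144}\int\|f\|^2\diff\nu\le\frac14\int\|f\|^2\diff\nu_m+4\cdot2^{-q}+\frac{4q^2L+2\log(1/\gamma)}m.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}\label{sec-proof-main}
Write $K=c_\nu^{-1/2}\|G^{-1}\|$.

\begin{proposition}[\textbf{Lower bound $\Rightarrow$ distance bounds}]\label{prop-dist}
Under the hypotheses of Theorem~\ref{thm-main}, the following holds with probability at least $1-\gamma/3$. For all $x,h\in\ell^2(\Lambda)$ with $\|x+h\|_{1,\omega}\le\|x\|_{1,\omega}$,
\[
\|h\|_2\le\frac{\sigma_s(x)_{1,\omega}}{\sqrt s}+12K\|Ah\|,\qquad
\|h\|_{1,\omega}\le4\sigma_s(x)_{1,\omega}+24\sqrt s\,K\|Ah\|.
\]
\end{proposition}

\begin{proof}
Let $q=\lceil\log_2\tau\rceil+16$. As $\tau,M\ge2$, condition \eqref{eq-m} with a large absolute constant $C_0$ implies
\begin{equation}\label{eq-m2}
m\ge2^{16}\tau\big(q^2\log(8M)+\log(3/\gamma)\big).
\end{equation}
Let $\cA$ consist of the functions
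\[
t\mapsto\frac{\xi F_t\phi_i}{B\omega_i\sqrt{f_\nu(t)}},\qquad i\in\Lambda,\quad\xi\in\bC,\ \xi^4=1.
\]
There are at most $4M$ of them, and they are bounded by $1$ by Assumption~\ref{ass-coh}. For $h\in\ell^2(\Lambda)$ put $g(t)=f_\nu(t)^{-1/2}F_t\Phi^*h$. Since $|\operatorname{Re}h_i|+|\operatorname{Im}h_i|\le\sqrt2|h_i|$ and $0\in\conv\cA$, we have $g\in\sqrt2B\|h\|_{1,\omega}\conv\cA$. Moreover,
\[
\int\|g\|^2\diff\nu=\|Gh\|_2^2,\qquad\int\|g\|^2\diff\nu_m\le c_\nu^{-1}\|Ah\|^2.
\]
Apply Theorem~\ref{thm-lower} with $\gamma/3$ in place of $\gamma$. By \eqref{eq-m2}, the term in parentheses there is at most $2^{-15}/\tau$, and $2\cdot576\cdot2^{-15}<1/16$. Thus, with probability at least $1-\gamma/3$,
\[
\|Gh\|_2^2\le36c_\nu^{-1}\|Ah\|^2+\frac{B^2}{16\tau}\|h\|_{1,\omega}^2\qquad\text{for all }h\in\ell^2(\Lambda).
\]
Since $\|h\|_2\le\|G^{-1}\|\|Gh\|_2$ and $\tau\ge B^2\|G^{-1}\|^2s$, it follows that
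\begin{equation}\label{eq-width}
\|h\|_2\le6K\|Ah\|+\frac{\|h\|_{1,\omega}}{4\sqrt s}.
\end{equation}

Now let $x,h$ be as in the statement and let $\sigma=\sigma_s(x)_{1,\omega}$. Choose $S\subseteq\Lambda$ with $\omega(S)\le s$ and $\|x_{S^c}\|_{1,\omega}=\sigma$. By the triangle inequality,
\[
\|x_S\|_{1,\omega}+\sigma\ge\|x+h\|_{1,\omega}\ge\|x_S\|_{1,\omega}-\|h_S\|_{1,\omega}+\|h_{S^c}\|_{1,\omega}-\sigma.
\]
Together with the Cauchy--Schwarz inequality, this yields
\begin{equation}\label{eq-cone}
\|h\|_{1,\omega}\le2\|h_S\|_{1,\omega}+2\sigma\le2\sqrt s\,\|h\|_2+2\sigma.
\end{equation}
Inserting \eqref{eq-cone} into \eqref{eq-width} gives the first bound. Inserting the first bound into \eqref{eq-cone} gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We first check that $P_\Lambda x^\dagger$ satisfies the constraint. With probability at least $1-\gamma/3$,
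\begin{equation}\label{eq-tail}
\|AP_\Lambda^\perp x^\dagger\|^2\le\Big(2c_F^2+C_F^2\frac{\log(3/\gamma)}m\Big)r^2.
\end{equation}
This is trivial if $r=0$. Otherwise it is Lemma~\ref{lem-chernoff} for the variables $\|F_{t_k}\Phi^*P_\Lambda^\perp x^\dagger\|^2/(C_Fr)^2$, whose mean is at most $c_F^2/C_F^2$ because $f_\nu\le1$. By \eqref{eq-m2} and $B,s\ge1$, we have $\log(3/\gamma)/m\le1/\tau\le\|G^{-1}\|^{-2}$. Hence
\[
\|AP_\Lambda x^\dagger-y\|\le\beta+\big(\sqrt2c_F+C_F\|G^{-1}\|^{-1}\big)r\le\eta.
\]

The constraint set is then closed and nonempty, so \eqref{eq-min} has a solution. For any solution $\widehat x$, the vectors $x=P_\Lambda x^\dagger$ and $h=\widehat x-x$ satisfy $\|x+h\|_{1,\omega}\le\|x\|_{1,\omega}$ and $\|Ah\|\le2\eta$. With probability at least $1-2\gamma/3$, the bounds of Proposition~\ref{prop-dist} hold as well. They give both estimates, because $x^\dagger-\widehat x=P_\Lambda^\perp x^\dagger-h$ and
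\[
K\eta=c_\nu^{-1/2}\big(\|G^{-1}\|\beta+C_3r\big)\ge r.\qedhere
\]
\end{proof}

\subsection{Quasi-diagonalization}

\begin{proof}[Proof of Theorem~\ref{thm-multi}]
By \eqref{eq-qd}, $c_F^2\le C2^{-2bj_0}$. The bound \eqref{eq-tail} holds for any $m$ with probability at least $1-\gamma/3$. So does the bound $\|AP_\Lambda^\perp x^\dagger\|^2\le3c_F^2r^2/\gamma$, by Markov's inequality. Using the smaller of the two, we see that for a suitable $C_1\ge1$ the vector $P_\Lambda x^\dagger$ satisfies the constraint in \eqref{eq-min-W} with probability at least $1-\gamma/3$.

Consider the operators $\widetilde F_t=F_t\Phi^*W^\zeta P_\Lambda\Phi$. By \eqref{eq-coh}, they satisfy Assumption~\ref{ass-coh} with $\widetilde B=B\max_\Lambda(d_{j,n}^{-1}2^{bj})$. By \eqref{eq-qd}, the associated matrix satisfies $\|\widetilde G^{-1}\|\le c^{-1/2}2^{(1-\zeta)bj_0}$. After enlarging $C_0$, we may apply Proposition~\ref{prop-dist} to these operators, with $\tau/c$ in place of $\tau$. Take $x=W^{-\zeta}P_\Lambda x^\dagger$ and $h=W^{-\zeta}(\widehat x-P_\Lambda x^\dagger)$. Since $\|AW^\zeta h\|\le2\eta$, with probability at least $1-2\gamma/3$ we have
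\[
\|h\|_2\le\frac{\sigma_s(x)_{1,\omega}}{\sqrt s}+24(cc_\nu)^{-1/2}2^{(1-\zeta)bj_0}\eta.
\]
Both quantities in the statement are at most $\|h\|_2+2^{-\zeta bj_0}r$, and $r\le2^{bj_0}\eta$.
\end{proof}

\subsection{The sparse Radon transform}
We use two classical facts. For $u\in L^2(\cB_R)$ one has $\|\cR u\|_{L^2}\asymp\|u\|_{H^{-1/2}}$ \cite[Theorem II.5.1]{Na}. For $u\in\cH_1$ and $|a|<2$ one has
\begin{equation}\label{eq-LP}
\|u\|_{H^a}^2\asymp\sum_{(j,n)\in\Gamma}2^{2aj}|\langle u,\phi_{j,n}\rangle|^2
\end{equation}
by \cite[Chapter 2, Theorem 8]{Me}. The hypotheses of Theorem~\ref{thm-multi} are then checked in the same way as in \cite{AFST}.

\begin{proof}[Proof of Theorem~\ref{thm-radon}]
The two facts give \eqref{eq-qd} for $\cR$, with $b=1/2$. The fan beam projection at $(\theta,\alpha)$ equals $\cR_{\theta+\alpha-\pi/2}u(\rho\sin\alpha)$. On the support of the data, the Jacobian $\rho\cos\alpha$ of this change of variables lies between $\sqrt{\rho^2-R^2}$ and $\rho$. So \eqref{eq-qd} holds for both transforms.

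Let $u\in L^2(\cB_R)$ have support of diameter $\ell$. The Cauchy--Schwarz inequality on each line gives $\|\cR_\theta u\|^2\le\ell\|u\|_{L^2}^2$. For the fan beam transform, the same argument in polar coordinates centered at $\rho e_\theta$ gives $\|F_\theta u\|^2\le\ell\|u\|_{L^2}^2/(\rho-R)$. Taking $\ell\le2R$ bounds $C_F$. Taking $u=\phi_{j,n}$, for which $\ell\lesssim2^{-j}$, gives \eqref{eq-coh} with $d_{j,n}=2^{j/2}$ and $B\lesssim1$.

Finally, $c_\nu=1$ and $M\lesssim4^{j_0}$. Theorem~\ref{thm-multi} now gives \eqref{eq-radon}. The bound on $\|Fu^\dagger-F\widehat u\|$ follows from the same theorem and \eqref{eq-qd}.
\end{proof}

\begin{remark}\label{rem-theta}
The factor $\Theta$ cannot be replaced by a constant when $\zeta=1$. Consider $F=\cR$ with $s=2$, $\beta=0$, $r=1$ and $j_0$ large. Let $V$ be the one-dimensional approximation space for which $V\otimes V$ is spanned by the scales $j\le j_0$. Choose a wavelet $\psi\perp V$ at the next scale and $N\asymp2^{j_0}$ distinct scaling functions $\chi_l$ of $V$, all supported in $[-1/2,1/2]$. Put
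\[
u^\dagger=N^{-1/2}\sum_{l=1}^N\psi\otimes\chi_l.
\]
Then $\|u^\dagger\|_{L^2}=1$ and $P_\Lambda\Phi u^\dagger=0$. Moreover, $\cR_0u^\dagger=N^{1/2}(\int\chi_1)\psi$ has norm $\asymp1$.

Let $x\in\ell^2(\Lambda)$ and $v=\Phi^*x-u^\dagger$. Since $\cR_0\Phi^*x\in V$, we have $\|\cR_0v\|\gtrsim1$. Rotating $v$ and using \eqref{eq-LP} with $a=1$, we find
\[
\|(\cR_\theta-\cR_0)v\|\lesssim|\theta|\,\|\nabla v\|_{L^2}\lesssim|\theta|\,2^{j_0}\|v\|_{L^2}.
\]
If $\Phi^*x$ obeys \eqref{eq-radon} with a constant in place of $\Theta$, then $\|v\|_{L^2}\lesssim1$. Hence $\|\cR_\theta v\|\gtrsim1$ on an interval of angles that has length $\asymp2^{-j_0}$ and does not depend on $x$. Let $\gamma$ be the probability of this interval, so that $m\asymp j_0$ is allowed. When the first angle falls in the interval, the constraint would require $1/m\lesssim2^{-j_0}$, which is false for large $j_0$. Thus, with probability at least $\gamma$, no $x$ satisfies both the constraint and the estimate.
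\end{remark}

\end{document}
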